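\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{url}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\YY}{{\mathcal Y}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}

\begin{document}

\title[Stokes matrices and spectra of surface singularities]
{Surface singularities with the same Stokes matrices and
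different spectral numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Following an idea of Cecotti and Vafa, Balnojan and Hertling
conjectured that the spectrum of an isolated hypersurface
singularity can be computed from any of its Stokes matrices.
By a theorem of N\'emethi, the spectrum modulo 2 can be computed,
and for plane curves this is enough.

We construct arbitrarily large finite sets of singularities in
three variables with the same Stokes matrices and pairwise
different spectra. So no recipe exists in any dimension beyond
that of curves. More precisely, in each dimension we determine
the continuous functions whose sum over the spectrum depends only
on the Stokes matrix. They are exactly those which N\'emethi's
theorem provides. The variance of the spectrum is not such a sum.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}\label{s1}

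\noindent
Let $f:(\C^{m+1},0)\to(\C,0)$ be a holomorphic germ with an isolated
critical point (short: a {\it singularity}) and Milnor number $\mu$.
Its distinguished bases of vanishing cycles give upper triangular
integer matrices $S$, its {\it Stokes matrices}. They are equivalent
to its Coxeter-Dynkin diagrams. Its mixed Hodge structure gives the
spectrum $\Sp(f)=\sum_{j=1}^\mu(\alpha_j)$, which lies in $(-1,m)$
and is symmetric about $\frac{m-1}{2}$.

Cecotti and Vafa \cite{CV93} suggested that one obtains the spectrum
by deforming the unit matrix into $S$ and following the arguments of
the eigenvalues of $S^{-1}S^t$. Balnojan and Hertling carried this
out on two simplices of matrices, the HOR-matrices
\cite[Theorem 1.3]{BH17}. Their conjectures 1.6 and 1.7 would extend
the resulting map $S\mapsto\Sp(S)$ to all Stokes matrices, and their
conjecture 1.9 contains the equality
\begin{equation}\label{1.1}
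\Sp(S)=\Sp(f)-\frac{m-1}{2}\qquad
\textup{for each Stokes matrix $S$ of $f$}.
\end{equation}
In \cite[Theorem 1.10]{BH17} this is proved for $\mu=2$ and $\mu=3$,
and for the matrices which Orlik and Randell attached to the chain
type singularities.

Here we ask how much of the spectrum can be obtained from $S$ by
{\it any} recipe. For a continuous function $\varphi:\R\to\R$ put
\begin{equation}\label{1.2}
\langle\varphi,f\rangle:=\sum_{j=1}^\mu
\varphi\Bigl(\alpha_j-\frac{m-1}{2}\Bigr).
\end{equation}
These numbers determine $\Sp(f)$. By symmetry, only the even part of
$\varphi$ matters.

\begin{theorem}\label{t1.1}
Fix $m\geq 0$ and a continuous even function $\varphi$. Consider the
condition
\begin{equation}\label{1.3}
\varphi(x+1)=\varphi(x-1)\qquad\textup{for all $x$ with }
|x|\leq\frac{m-1}{2}.
\end{equation}

(a) (N\'emethi) If \eqref{1.3} holds, then singularities $f$ and $g$
in $m+1$ variables with a common Stokes matrix satisfy
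$\langle\varphi,f\rangle=\langle\varphi,g\rangle$.

\medskip
(b) If \eqref{1.3} fails, then for any $\nu\geq 2$ there are
singularities $f_1,\dots,f_\nu$ in $m+1$ variables which have the same
set of Stokes matrices, and for which the numbers
$\langle\varphi,f_j\rangle$ are pairwise different.
\end{theorem}

{\bf Proof:} A Stokes matrix gives the real Seifert form, and this
gives the spectral pairs modulo $2\Z\times\{0\}$ \cite{Ne95}.
Part (a) follows. Part (b) will be proved in section \ref{s6}.
\hfill$\Box$

\begin{corollary}\label{t1.2}
A map $S\mapsto\Sp(S)$ which satisfies \eqref{1.1} for all
singularities in $m+1$ variables exists if and only if $m\leq 1$.
For $m\geq 2$ not even the variance of the spectrum is a function of
the Stokes matrix. In particular, the conjectures 1.6, 1.7 and 1.9 in
\cite{BH17} cannot all hold, even if the last one is restricted to
surface singularities.
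\end{corollary}

{\bf Proof:} For $m\leq 1$ each even function satisfies \eqref{1.3}.
For $m\geq 2$ the function $x^2$ does not. \hfill$\Box$

\begin{remarks}\label{t1.3}
(i) On the positive side, Varolgunes \cite{Va20} proved a form of the
conjecture of Orlik and Randell on the chain type singularities.
Saeki \cite{Sae00} had shown that among the semiquasihomogeneous
singularities in three variables the real Seifert form determines the
spectrum. The variance is of interest because \cite{BH26} proposes to
use it to recognize the Stokes matrices of singularities.

\medskip
(ii) On the negative side, Du Bois and Michel \cite{DM94} found
topologically different plane curves with isomorphic integral Seifert
forms. Their spectra agree. The preprints \cite{OA26a} and
\cite{OA26b} construct topologically equivalent singularities with
different multiplicities, in a very large number of variables and in
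four variables, respectively. Theorem \ref{t1.1} (b) reaches three
variables, and it matches the distinguished bases and not only the
Seifert forms. It uses no result of these preprints, but the proof of
lemma \ref{t2.3} is close to an argument in \cite{OA26a}.
\end{remarks}

The main case is $m=2$. The singularities $f_j$ will have the same
tangent cone, a plane curve with many unibranch singular points.
They differ in the order to which the cone is perturbed along its
singular lines.

{\bf Section \ref{s2}} fixes notations and gives a criterion for two
integral Seifert forms to be isomorphic. {\bf Section \ref{s3}}
applies it to lattices which are built from two families of plane
branches. {\bf Section \ref{s4}} shows that these lattices are
orthogonal summands of Milnor lattices of surface singularities, and
it computes the spectra. {\bf Section \ref{s5}} provides the passage
from Seifert forms to Stokes matrices. For this passage, one further
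singular line is perturbed only in a very high order.
{\bf Section \ref{s6}} completes the proof, and
{\bf section \ref{s7}} states its limits.

\section{Seifert lattices}\label{s2}

\begin{definition}\label{t2.1}
(a) A {\it Seifert lattice} is a free $\Z$-module $H$ of finite rank
with a unimodular bilinear form $L$. Its {\it monodromy} $M$ and its
even symmetric form $I$ are given by
\[
L(Ma,b)=L(b,a),\qquad I(a,b)=L(a,b)+L(b,a)=L((1+M)a,b).
\]
$M$ preserves both forms. For Seifert lattices, $\perp$ denotes a
direct sum which is $L$-orthogonal from both sides.

\medskip
(b) A basis $\ul a=(a_1,\dots,a_n)$ is {\it triangular} if
$L(a_i,a_i)=1$ and $L(a_i,a_j)=0$ for $i<j$.

\medskip
(c) Let $(V,I)$ be an even lattice, possibly degenerate. A {\it root}
is a vector $v$ with $I(v,v)=2$. Its reflection is
$s_v(x)=x-I(v,x)v$. Two tuples of roots are {\it equivalent}, written
$\sim$, if they are related by sign changes of entries and by the
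moves
\[
(v,w)\mapsto(s_vw,v),\qquad (v,w)\mapsto(w,s_wv)
\]
of two consecutive entries.
\end{definition}

The moves take triangular bases to triangular bases. They can bring
any subsequence of a tuple unchanged to the beginning or to the end.

\begin{remarks}\label{t2.2}
(i) The Milnor lattice $Ml(f)$ of a singularity, with the normalized
Seifert form of \cite[section 6]{BH17}, is a Seifert lattice. The
distinguished bases are triangular and form one equivalence class.
The Stokes matrices are their transposed Gram matrices. The tensor
product of Stokes matrices of $f$ and $g$ is a Stokes matrix of the
sum $f+g$ in separate variables \cite[ch. 2]{AGV88}.

\medskip
(ii) Call a Seifert lattice a {\it knot lattice} if $M$ has finite
order and $1-M$ is invertible over $\Z$. The Milnor lattice of an
irreducible plane curve singularity (short: a {\it branch}) is a knot
lattice. By \cite{Ne95}, see also \cite[section 2]{BH17}, its
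complexification has a basis $(v_j)$, indexed by the spectral numbers
$\alpha_j\in(-1,1)$, with
\begin{equation}\label{2.1}
Mv_j=e^{-2\pi i\alpha_j}v_j,\qquad
L(v_j,\ol{v_k})=\delta_{jk}e^{\pi i\alpha_j}.
\end{equation}
\end{remarks}

As in \cite{OA26a}, the next proof removes determinant obstructions
by a doubling and then uses strong approximation.

\begin{lemma}\label{t2.3}
Let $X$ and $X'$ be Seifert lattices with the following properties.
\begin{list}{}{}
\item[(i)] They are isomorphic as modules over the monodromy $M$,
which has finite order, and $1-M^2$ is invertible over $\Z$.
\item[(ii)] For each eigenvalue, the hermitian forms $I(a,\ol b)$ on
the eigenspaces in $X_\C$ and $X'_\C$ have the same signature.
\item[(iii)] Each eigenvalue has a Galois conjugate for which this
form is indefinite.
\end{list}
Then $X\perp X\cong X'\perp X'$.
\end{lemma}

{\bf Proof:} Identify the modules. The algebra $K=\Q[M]$ is a product
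of nonreal cyclotomic fields. There are unique $K$-hermitian forms
$J$ and $J'$ on $X_\Q$ with $I=\Tr_{K/\Q}J$ and $I'=\Tr_{K/\Q}J'$.
A $K$-linear map takes $J'$ to $J$ if and only if it takes $L'$ to
$L$. As $I$ and $I'$ are unimodular, $J'(a,b)=J(ua,b)$ for a
selfadjoint automorphism $u$ of the module $X$. All determinants below
are taken over $K$, factor by factor. The element $\det u$ is fixed
by conjugation.

The forms $J\perp J$ and $J'\perp J'$ have the same dimensions and
signatures, and their discriminants differ by the norm $(\det u)^2$.
By Landherr's theorem \cite[ch. 10]{Sch85} there is an isometry
$g:(X_\Q^2,J'\perp J')\to(X_\Q^2,J\perp J)$. The element
$\det g/\det u$ has norm 1. Composing $g$ with a unitary map which is
diagonal in an orthogonal basis, we achieve $\det g=\det u$.

Let $p$ be a prime and $X_p=X\otimes\Z_p$. The commutative ring
$R=\Z_p[M+M^{-1},u]$ of endomorphisms of $X_p$ is a product of
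complete local rings with finite residue fields. The algebra
$R[t]/(t^2-(M+M^{-1})t+1)$ is \'etale over $R$, since its discriminant
$(M-M^{-1})^2$ is a unit. So each unit of $R$ is a norm from it.
Substituting $M$ for $t$, we get a unit $a\in R[M]$ with
$aa^*=a^*a=u$, where $a^*$ is the $J$-adjoint. Then
$g_p=a\oplus a^*$ is an automorphism of $X_p^2$ which takes
$J'\perp J'$ to $J\perp J$, and $\det g_p=\det u$.

Thus $g_pg^{-1}$ lies in the special unitary group of $J\perp J$ over
$\Q_p$ and maps $g(X_p^2)$ to $X_p^2$. These two lattices are equal
for almost all $p$. By (iii), no $\Q$-simple factor of the special
unitary group is compact over $\R$. Strong approximation
\cite[Theorem 7.12]{PR94} gives a rational element $\sigma$ of this
group with $\sigma g(X_p^2)=X_p^2$ for all $p$. Then $\sigma g$ is
the desired isomorphism. \hfill$\Box$

\section{Two families of plane branches}\label{s3}

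\begin{definition}\label{t3.1}
Let $P$ be a knot lattice with monodromy $M_P$, and let $N\geq 3$.
The lattice $C_N(P)$ is generated by copies
$P^{(i)}=\{x^{(i)}\,|\,x\in P\}$ of $P$ for $i\in\Z$, with the
identifications $x^{(i+N)}=(M_P^{N+1}x)^{(i)}$. So it is the direct
sum of $P^{(0)},\dots,P^{(N-1)}$. Its bilinear form is given by
\begin{equation}\label{3.1}
L(x^{(i)},y^{(i)})=L(x,y),\qquad L(x^{(i+1)},y^{(i)})=-L(y,x),
\end{equation}
and by $L(P^{(i)},P^{(j)})=0$ for $i-j\not\equiv 0,1\bmod N$.
Let $T$ be the shift $x^{(i)}\mapsto x^{(i+1)}$.
\end{definition}

Clearly $C_N(P\perp P')=C_N(P)\perp C_N(P')$.

\begin{lemma}\label{t3.2}
(a) $C_N(P)$ is a Seifert lattice with monodromy $-T$.

\medskip
(b) Let $N$ be even and $M_P^N=1$. Then
$C_N(P)=\Z[T]\otimes_{\Z[T^N]}P$, where $T^N$ acts on $P$ as $M_P$.
The map $1-T^2$ is invertible, and $I$ is unimodular.

\medskip
(c) Suppose in addition that $P_\C$ has a basis as in \eqref{2.1}.
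For $\gamma\in(0,1)$, the eigenspace of $T$ with eigenvalue
$e^{-2\pi i\gamma}$ has an orthogonal basis $(w_j)$, indexed by the
$\alpha_j$ with $\alpha_j\equiv N\gamma\bmod\Z$, and $I(w_j,\ol{w_j})$
has the sign of $\sin\pi(\gamma-\alpha_j)$.
\end{lemma}

{\bf Proof:} (a) Let $M_P$ act on each copy of $P$, and let $L_0$ be
the orthogonal sum of the forms on the $N$ copies. Then
$L(a,b)=L_0((1-M_PT^{-1})a,b)$. The map $1-M_PT^{-1}$ divides
$1-(M_PT^{-1})^N=1-M_P^{-1}$, so it is invertible. The equality
$L(-Ta,b)=L(b,a)$ follows from \eqref{3.1}.

(b) Here $T^N=M_P$, and $1-T^2$ divides $1-T^N$.

(c) Put $w_j=\sum_{l=0}^{N-1}e^{2\pi il\gamma}v_j^{(l)}$. These
vectors form an orthogonal basis of the eigenspace, and
$L(w_j,\ol{w_j})=N(1-e^{2\pi i(\gamma-\alpha_j)})e^{\pi i\alpha_j}$.
Twice the real part of this number is
$4N\sin(\pi\gamma)\sin\pi(\gamma-\alpha_j)$. \hfill$\Box$

\begin{remarks}\label{t3.3}
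We recall some facts on branches with one or two Puiseux pairs.

(i) For coprime $p,q\geq 2$ let $K_{p,q}=Ml(x^p+y^q)$. The positive
spectral numbers of $x^p+y^q$ are the positive ones among the numbers
$1-\frac ip-\frac jq$ with $i,j\geq 1$.

\medskip
(ii) Let $k\geq 2$, and let $w>kpq$ be a prime. The $(k,w)$-cable on
the $(p,q)$-torus knot is the link of a branch \cite{EN85}. By
Seifert's formula for satellite knots \cite{Se50}, its Milnor lattice
is an orthogonal sum
\[
K_{p,q}[k]\perp K_{k,w},\qquad\textup{with}\quad
K_{p,q}[k]\cong\Z[M]\otimes_{\Z[M^k]}K_{p,q}\textup{ as a module}.
\]
The two summands have no common eigenvalue. So the basis \eqref{2.1}
and the spectrum split accordingly. The part of the second summand is
$\Sp(x^k+y^w)$. The part $\Sp(K_{p,q}[k])$ consists of the numbers
$\pm\frac{\alpha+j}{k}$, where $0\leq j<k$ and $\alpha$ runs through
the positive spectral numbers of $x^p+y^q$ \cite{Sa00}.
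We put $K_{p,q}[1]=K_{p,q}$ and $K_{1,w}=0$.
\end{remarks}

For $k\geq 1$ define
\begin{align*}
P_k^+&:=K_{2,3}[5k]\perp K_{2,3}[k]\perp K_{2,5}[k]\perp K_{3,5}[k],\\
P_k^-&:=K_{5,6}[k],\\
\Omega_k&:=\{a\in(0,1)\,|\,ka\equiv\pm\tfrac16\bmod\Z\},
\qquad\textup{so }|\Omega_k|=2k.
\end{align*}
The next lemma gives a linear dependence between signature functions
of algebraic knots. Such a dependence goes back to Litherland
\cite{Li79}.

\begin{lemma}\label{t3.4}
$\Sp(P_k^+)=\Sp(P_k^-)+\sum_{a\in\Omega_k}\bigl((a)+(a-1)\bigr)$.
\end{lemma}

{\bf Proof:} For $k=1$, the positive spectral numbers multiplied by
30 are
\[
\begin{array}{l|l}
K_{2,3}[5]&1,7,13,19,25\\
K_{2,3}&5\\
K_{2,5}&3,9\\
K_{3,5}&2,4,8,14\\ \hline
K_{5,6}&1,2,3,4,7,8,9,13,14,19.
\end{array}
\]
So $\frac16$ and $\frac56$ are left over. For general $k$ one takes
the preimages in $(0,1)$ under $a\mapsto ka\bmod\Z$, and $\Omega_k$
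is left over. The negative numbers which are left over form the set
$-\Omega_k=\Omega_k-1$. \hfill$\Box$

\begin{definition}\label{t3.5}
Fix $r\geq 1$ and a prime $w>60r$.

(a) For $k\in\{r,2r\}$ let $\FF_k^\pm$ be the following family of
branches. For each summand $K_{p,q}[l]$ of $P_k^\pm$ take the branch
with Milnor lattice $K_{p,q}[l]\perp K_{l,w}$. For each summand
$K_{p,q}[l]$ of $P_k^\mp$ with $l>1$ take $x^l+y^w$. Then the sum of
the Milnor lattices in $\FF_k^\pm$ is $P_k^\pm\perp Z_k$, and $Z_k$ and
its spectrum are the same for both signs.

\medskip
(b) The weighted family $\XX$ consists of two copies of $\FF_r^+$,
whose branches get the weight 2, and two copies of $\FF_{2r}^-$, whose
branches get the weight 1. The weighted family $\YY$ is defined in the
same way with $+$ and $-$ exchanged.

\medskip
(c) $C_N(\XX)$ is the orthogonal sum of the lattices
$C_{\omega N}(Ml(f))$, where $f$ runs through $\XX$ and $\omega$ is the
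weight of $f$. The lattice $C_N(\YY)$ is defined likewise.

\medskip
(d) $\kappa$ is a common multiple of $2\cdot 5^{r+2}$ and of the
orders of the monodromies of all these branches.
\end{definition}

\begin{theorem}\label{t3.6}
If $\kappa$ divides $N$, then the Seifert lattices $C_N(\XX)$ and
$C_N(\YY)$ are isomorphic, and their forms $I$ are unimodular.
\end{theorem}

{\bf Proof:} The unimodularity follows from lemma \ref{t3.2} (b).
The summands which come from $Z_r$ and $Z_{2r}$ are the same on both
sides. So it suffices to check the hypotheses of lemma \ref{t2.3} for
\[
X=C_{2N}(P_r^+)\perp C_N(P_{2r}^-),\qquad
X'=C_{2N}(P_r^-)\perp C_N(P_{2r}^+).
\]

(i) By lemma \ref{t3.2} (b) and remark \ref{t3.3} (ii), both modules
are isomorphic to $\Z[T]\otimes_{\Z[T^{2rN}]}(P_1^+\oplus P_1^-)$,
and $1-T^2$ is invertible.

(ii) In lemma \ref{t3.2} (c), two spectral numbers $a$ and $a-1$ give
opposite signs. By lemma \ref{t3.4}, the number of positive signs
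minus the number of negative signs on an eigenspace is therefore the
same for $X$ and $X'$. The dimensions agree by (i).

(iii) Let $\theta=e^{-2\pi i\gamma}$ be an eigenvalue of $T$ on $X$.
Then $\theta^{2rN}$ has order 6, 10, 15 or 30. If the order is 6, then
$2N\gamma\equiv a\bmod\Z$ for some $a\in\Omega_r$, and the spectral
numbers $a$ and $a-1$ of $P_r^+$ make the eigenspace indefinite.

In the other cases $\theta^{2rN}$ is an eigenvalue of both $P_1^+$ and
$P_1^-$. So $P_r^+$ has a spectral number $\alpha\equiv 2N\gamma$, and
$P_{2r}^-$ has a spectral number $\alpha'\equiv N\gamma$ modulo $\Z$.
They lie in $\frac{1}{60r}\Z$, and
$\alpha-\alpha'\equiv\alpha'\not\equiv 0\bmod\Z$. Hence the
1-periodic function $\sin\pi(x-\alpha)\sin\pi(x-\alpha')$ is negative
on an interval of length at least $\frac1{60r}$. Such an interval
contains a number $\gamma'\in\gamma+5^{-r-2}\Z$. The order of $\theta$
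is divisible by $5^{r+3}$, so $e^{-2\pi i\gamma'}$ has the same order
as $\theta$. Also $N\gamma'\equiv N\gamma\bmod\Z$. By lemma
\ref{t3.2} (c), the eigenspace of this conjugate of $\theta$ is
indefinite. \hfill$\Box$

\section{Perturbed cones, their Seifert lattices and their spectra}
\label{s4}

\noindent
Let $\Sigma\subset\C^2$ be a finite set, and let a branch $f_\xi$ be
given at each point $\xi\in\Sigma$. Put $P_\xi=Ml(f_\xi)$ and
$k_0=3+\max_\xi\mu(f_\xi)$. Choose $d\geq 4$ such that
$M_{P_\xi}^{d+1}=1$ for all $\xi$. Choose it so large that polynomials
of degree $<d$ realize arbitrary $k_0$-jets at the points of $\Sigma$
together with an arbitrary 1-jet at any one further point.

Let $h(u,v)$ be a generic polynomial of degree $d$ with the
$k_0$-jets of the $f_\xi$. Its homogeneous part $h_d$ of degree $d$ is
reduced. The curve $h=0$ is singular only at $\Sigma$, because a
singularity at a given further point imposes three conditions.
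Multiplying $h$ and the $f_\xi$ by a constant, we arrange that $h$ has
no critical value in $\R_{<0}$. Choose polynomials $\chi_\xi$ of
degree $<d$ with $k_0$-jet 1 at $\xi$ and $k_0$-jet 0 at the other
points of $\Sigma$. For a tuple $\ul N=(N_\xi)_{\xi\in\Sigma}$ of
integers $N_\xi>d$ define the polynomial
\begin{equation}\label{4.1}
F_{\ul N}(x,y,z):=z^d\,h\Bigl(\frac xz,\frac yz\Bigr)
+\sum_{\xi\in\Sigma}z^{N_\xi}\chi_\xi\Bigl(\frac xz,\frac yz\Bigr).
\end{equation}
This is a variant of the Iomdin series of the cone over $h=0$, with
one exponent for each singular line.

In the coordinates $u=x/z$, $v=y/z$ we have $F_{\ul N}=z^d\Phi_z(u,v)$
with $\Phi_z=h+\sum z^{N_\xi-d}\chi_\xi$. By finite determinacy with
the parameter $z$, a coordinate change at $(\xi,0)$ which preserves
$z$ and the line $\{\xi\}\times\C$ gives
\begin{equation}\label{4.2}
F_{\ul N}=z^d\bigl(f_\xi(u,v)+z^{N_\xi-d}\bigr).
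\end{equation}
For $z\to 0$ the critical points of $\Phi_z$ tend to those of $h$.
So the germ of the polar curve
$\partial_xF_{\ul N}=\partial_yF_{\ul N}=0$ consists of the lines
given by the points $\xi$, on which $F_{\ul N}=z^{N_\xi}$, and of
branches on which $F_{\ul N}=az^d+o(z^d)$, with $a$ a nonzero critical
value of $h$. In particular, $F_{\ul N}$ has an isolated critical
point at 0.

We use the following case of Gabrielov's theorem on polar curves
\cite{Ga79}, see also \cite[4.3]{AGV88}. It is usually written with
intersection numbers. The Seifert form is their triangular part.

\begin{theorem}[Gabrielov]\label{t4.1}
Let $F(x,y,z)$ and $F|_{z=0}$ be singularities, and put
$B=Ml(F|_{z=0})$. Suppose that on each branch of the polar curve
$F=az^N+o(z^N)$ with $N\in\Z_{\geq 2}$ and $a\in\C-\R_{\leq 0}$.
For small $\eps>0$ morsify $F|_{z=\eps}$ slightly and join its critical
values to 0 by segments. With a cut along $\R_{<0}$, this gives a
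distinguished basis $(e_j)$ of $B$. Let $N_j$ be the exponent of the
branch to which $e_j$ belongs.

Then $F$ has a distinguished basis $(e_j^{(i)})$ with $1\leq i<N_j$,
ordered lexicographically by $(i,j)$. Its Seifert form is given by
\eqref{3.1} and by $L(e_j^{(i)},e_{j'}^{(i')})=0$ for
$i-i'\notin\{0,1\}$.
\end{theorem}

Apply this to $F_{\ul N}$. Here $B=Ml(h_d)$, so $M_B^d=1$. The cut
identifies $B$ with the first homology of a fiber of $h$ over
$\R_{<0}$. The segments which belong to points of $\Sigma$ stay, after
division by $\eps^d$, in a small disk around 0. So the $e_j$ which
belong to $\xi$ form a distinguished basis of $f_\xi$, and they span
the sublattice $P_\xi\subset B$ of the cycles which vanish at $\xi$
along $\R_{<0}$. These sublattices are pairwise orthogonal and do not
depend on $\ul N$. We obtain
\begin{equation}\label{4.3}
Ml(F_{\ul N})=H_0\oplus\bigoplus_{\xi\in\Sigma}
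\bigoplus_{i=d}^{N_\xi-1}P_\xi^{(i)},\qquad
H_0:=\bigoplus_{i=1}^{d-1}B^{(i)}.
\end{equation}
Fix a distinguished basis of $B$, and let $\ul e$ be the basis of
$H_0$ which consists of its copies in $B^{(1)},\dots,B^{(d-1)}$.

\begin{proposition}\label{t4.2}
(a) A distinguished basis of $F_{\ul N}$ is obtained by appending to
$\ul e$, for the points $\xi$ in any order, the copies in
$P_\xi^{(d)},\dots,P_\xi^{(N_\xi-1)}$ of a distinguished basis of
$f_\xi$.

\medskip
(b) $H_0$ is the orthogonal sum of a sublattice $H^\circ$ and of
sublattices $C_\xi\cong C_d(P_\xi)$ for $\xi\in\Sigma$, all independent
of $\ul N$. The lattice $Ml(F_{\ul N})$ is the orthogonal sum of
$H^\circ$ and of the sublattices
\[
C_\xi\oplus P_\xi^{(d)}\oplus\dots\oplus P_\xi^{(N_\xi-1)}
\cong C_{N_\xi}(P_\xi).
\]
\end{proposition}

{\bf Proof:} (a) This basis arises from Gabrielov's basis by moves
among vectors with the same upper index and by transpositions of
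orthogonal vectors.

(b) For $x\in B$ put $x^\circ=-\sum_{i=1}^{d-1}(M_B^{-i}x)^{(i)}\in H_0$.
Let $y^{(j)}$ be a vector in one of the summands in \eqref{4.3}.
The following sums telescope, because of \eqref{3.1} and
$L(y,x)=L(M_Bx,y)$. With $M_B^d=1$ one finds
\begin{equation}\label{4.4}
\begin{aligned}
L(x^\circ,y^{(j)})&=-\delta_{j,d-1}L(y,x),\\
L(y^{(j)},x^\circ)&=-\delta_{j,1}L(x,y)+\delta_{j,d}L(y,x),\\
L(x^\circ,y^\circ)&=L(x,y).
\end{aligned}
\end{equation}
So $x^{(0)}\mapsto x^\circ$ and $x^{(i)}\mapsto x^{(i)}$ for $0<i<d$
define a map $C_d(P_\xi)\to H_0$ which preserves $L$. It is injective
by lemma \ref{t3.2} (a). Let $C_\xi$ be its image. By \eqref{3.1} and
\eqref{4.4}, the sublattices which belong to different points $\xi$
are orthogonal.

For $b\in H_0$ and $0\leq i<d$ we have
$L(b,x^{(i)})=-L(x^{(i+1)},b)$, if $x^\circ$ is put in place of
$x^{(0)}$ and $x^{(d)}$. Hence the unimodular sublattice
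$\bigoplus C_\xi$ has the same left and right orthogonal complement
$H^\circ$ in $H_0$. This gives the first decomposition. For
$x\in P_\xi$, $b\in H_0$ and $i\geq d$ we have $L(b,x^{(i)})=0$ and
$L(x^{(i)},b)=\delta_{i,d}L(x^\circ,b)$. So $x^{(i)}$ is orthogonal to
$H^\circ$. This gives the second decomposition.

It remains to identify its summands. Write $P=P_\xi$ and $N=N_\xi$,
and put
\[
\tilde x=x^\circ-\sum_{i=d}^{N-1}(M_P^{d-i}x)^{(i)}
\qquad\textup{for }x\in P.
\]
For $x,y\in P$ and $0<j<N$, the formulas \eqref{4.4} and a second
telescoping give
\begin{align*}
L(\tilde x,y^{(j)})&=-\delta_{j,N-1}L(y,M_P^{d-N}x),\\
L(y^{(j)},\tilde x)&=-\delta_{j,1}L(x,y),\qquad
L(\tilde x,\tilde y)=L(x,y).
\end{align*}
As $M_P^{d-N}=M_P^{-N-1}$, these are the formulas for $x^{(0)}$ in
$C_N(P)$. \hfill$\Box$

\begin{proposition}\label{t4.3}
There are a number $N_0$, a formal sum $\Theta$ of rational numbers
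and numbers $\beta_{\xi,\alpha}\in[0,1]$ such that for all $\ul N$ with
all $N_\xi\geq N_0$
\[
\Sp(F_{\ul N})=\Theta+\sum_{\xi\in\Sigma}\
\sum_{\alpha\in\Sp(f_\xi)}\ \sum_{j=0}^{N_\xi-1}
\Bigl(\alpha+\frac{\beta_{\xi,\alpha}+j}{N_\xi}\Bigr).
\]
Here the spectral numbers $\alpha$ are listed with multiplicities.
\end{proposition}

{\bf Proof:} For a germ with nonisolated critical points, the spectrum
is defined as an alternating sum over the cohomology of the Milnor
fiber. By Denef and Loeser \cite[3.5]{DL01}, the spectrum of any
polynomial germ is, up to a constant term, a sum over the strata of an
embedded resolution which lie above the point. The term of a stratum
depends only on the number of divisors through it and on its canonical
cyclic covering.

Blow up the origin. Along the complement of $\Sigma$ in the
exceptional plane, the total transform of $F_{\ul N}=0$ has normal
crossings. The strata there and their coverings depend only on the
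tangent cone. The strata above $\xi$ contribute, up to a constant, the
spectrum of the germ \eqref{4.2}. So $\Sp(F_{\ul N})$ is the sum of the
spectra of the germs \eqref{4.2} and of a term which is independent of
$\ul N$.

It therefore suffices to treat the case that $\Sigma$ is one point
$\xi$, with the same $d$ and a new polynomial $h$. Then we can take
$\chi_\xi=1$. Now $F_{\ul N}=F_\infty+z^N$, where $F_\infty$ is singular
along one line with transversal type $f_\xi$. For large $N$,
Steenbrink's formula, proved by M. Saito \cite{Sa91}, says
\[
\Sp(F_\infty+z^N)-\Sp(F_\infty)=\sum_{\alpha\in\Sp(f_\xi)}
\sum_{j=0}^{N-1}\Bigl(\alpha+\frac{\beta_{\xi,\alpha}+j}{N}\Bigr).
\]
The $\beta_{\xi,\alpha}\in[0,1]$ are given by the eigenvalues of the
vertical monodromy. \hfill$\Box$

\section{Equivalence of triangular bases}\label{s5}

\noindent
The method of this section is modelled on the theorem of Conway and
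Parker for finite groups, see \cite[Appendix]{FV91}, and on the stable
classification of Lefschetz fibrations \cite{Au05}. There one adds
factors whose product is trivial. A basis contains no such factors.
We will find them modulo a radical, and then lift.

\begin{lemma}\label{t5.1}
Let $\ul a$ be a triangular basis of a Seifert lattice $H$, and let
$V$ be an even lattice which contains $(H,I)$. For $x\in V$ let
$y\in H$ be the vector with $L(y,b)=I(x,b)$ for all $b\in H$. Then
$s_{a_1}\cdots s_{a_n}(x)=x-y$. In particular, this product does not
depend on $\ul a$.
\end{lemma}

{\bf Proof:} The product maps $x$ to $x-y'$ with $y'=\sum y_ja_j$ and
$y_j=I(x,a_j)-\sum_{i>j}y_iI(a_i,a_j)$. This says
$L(y',a_j)=I(x,a_j)$. \hfill$\Box$

\begin{definition}\label{t5.2}
Let $(V,I)$ be an even lattice.

(a) $\Delta(V)$ is the set of the roots $v$ with $I(v,V)=\Z$.
A tuple in $\Delta(V)$ is {\it transitive} if its reflections generate
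a group which acts transitively on $\Delta(V)$.

\medskip
(b) $G(V)$ is the group with generators $t_v$ for $v\in\Delta(V)$ and
relations $t_v^2=1$ and $t_vt_wt_v=t_{s_vw}$. For a tuple $\ul a$ in
$\Delta(V)$ put $t(\ul a)=t_{a_1}\cdots t_{a_n}$.
\end{definition}

The group $G(V)$ acts by $t_v\mapsto s_v$ on $V$ and on each even
lattice $V'\supset V$. We have $\gamma t_v\gamma^{-1}=t_{\gamma v}$, so
the kernel of the action on $V$ is central. The inclusion
$V\subset V'$ induces a homomorphism $G(V)\to G(V')$.

\begin{theorem}[Ebeling]\label{t5.3}
Let $f$ be a singularity in three variables which is not simple,
simple elliptic or of hyperbolic type $T_{pqr}$. For example, let $f$
have multiplicity at least 4. Then its distinguished bases are
transitive tuples in $\Delta(Ml(f))$.
\end{theorem}

Indeed, the vanishing cycles form one orbit of the monodromy group
\cite[ch. 3]{AGV88}, and by \cite{Eb84} this orbit is $\Delta(Ml(f))$.
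See also the survey \cite{Eb19}.

\begin{lemma}\label{t5.4}
Let $(X,I)$ be an even unimodular lattice of rank $g\geq 3$, let $U$
be the hyperbolic plane, and put
$\Lambda=(X,I)\perp(X,-I)\perp U^g\cong U^{2g}$.

(a) Any two primitive embeddings of an even lattice into $X$ differ by
an element of $G(\Lambda)$.

(b) The kernel $Z$ of the action of $G(\Lambda)$ on $\Lambda$ has at
most 4 elements.
\end{lemma}

{\bf Proof:} All roots of $\Lambda$ lie in $\Delta(\Lambda)$. Let
$(e,e')$ be a hyperbolic pair, and let $a$ lie in its orthogonal
complement. The Eichler transformation
\[
E(e,a):x\mapsto x+I(x,e)a-I(x,a)e-\tfrac12I(a,a)I(x,e)e
\]
is additive in $a$, and it equals $s_as_{a+e}$ if $a$ is a root. The
complement is isomorphic to $U^{2g-1}$, so it is generated by roots.
Hence $E(e,a)$ comes from the subgroup $G^+$ of even words in
$G=G(\Lambda)$.

(a) Let $x_1,\dots,x_n$ be part of a basis of $X$. Choose $y_i\in X$
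with $I(x_j,y_i)=\delta_{ij}$, and let $(e_i,e_i')$ be the hyperbolic
pairs of $U^g$. The product of the maps $E(e_i,-y_i)$ sends $x_j$ to
$x_j+e_j$. Then apply $E(e_1',-x_1),\dots,E(e_n',-x_n)$ in this order.
The result is
\[
e_j+\tfrac12I(x_j,x_j)e_j'+\sum_{i<j}I(x_i,x_j)e_i'.
\]
It depends only on the Gram matrix of the $x_i$.

(b) We use the following known facts. The group $\Spin(\Lambda)$ is
the simply connected Chevalley group of type $D_{2g}$ over $\Z$. It is
perfect and generated by root elements \cite{St68}. These act on
$\Lambda$ as Eichler transformations. Its image $O'$ in $O(\Lambda)$ is
the quotient by $\{\pm1\}$ and is transitive on the roots, by Eichler's
criterion \cite[Proposition 3.3]{GHS09}. The Steinberg group
$\St=\St(D_{2g},\Z)$ is an extension of $\Spin(\Lambda)$ by a group of
order 2 \cite{Be75}. Each central extension of $\St$ splits, as
$2g\geq 5$ \cite{KS77}.

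For roots $v$ and $w$, the map $s_vs_w$ is the image of the Clifford
product $vw\in\Spin(\Lambda)$. So the image of $G^+$ is $O'$. Taking
determinants shows $Z\subset G^+$. All $t_v$ are conjugate, so
$G^+=[G,G]$. Since $O'$ is perfect, $G^+=[G^+,G^+]Z$. Therefore
$G/[G^+,G^+]$ is a central extension of $\Z/2\Z$, so it is abelian.
Thus $G^+$ is perfect.

The map $\St\to O'$ lifts to $G^+$. The image of the lift generates
$G^+$ together with the central subgroup $Z$, so it contains
$[G^+,G^+]=G^+$. Hence $Z$ is a quotient of the kernel of $\St\to O'$,
which has order 4. \hfill$\Box$

\begin{proposition}\label{t5.5}
Let $\ul a$ and $\ul b$ be transitive triangular bases of a Seifert
lattice $V$ with $t(\ul a)=t(\ul b)$ in $G(V)$. Then the following
holds for all sufficiently large $n$.

Let $W\supset V$ be a Seifert lattice with a triangular basis
$(\ul a,\ul u)$, where $\ul u=(u_0,\dots,u_{2n})$. Suppose that all
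$u_i-u_0$ lie in the radical of $(W,I)$, and that $I(y,u_0)=1$ for some
$y\in\Delta(V)$. Then $(\ul a,\ul u)\sim(\ul b,\ul u)$.
\end{proposition}

{\bf Proof:} In a tuple of roots, call two consecutive entries
$(v,v+\rho)$ with $\rho$ in the radical a {\it twin} with difference
$\rho$. Call it a {\it double} if $\rho=0$. Two moves give
\begin{equation}\label{5.1}
\begin{aligned}
(v,v+\rho,x)&\sim(x-I(v,x)\rho,\,v,\,v+\rho),\\
(x,v,v+\rho)&\sim(s_xv,\,s_xv+\rho,\,x).
\end{aligned}
\end{equation}
So a double can be put at any place, and it can be transformed by the
reflection in any other entry, while the other entries stay the same.
For disjoint twins the same holds modulo the span of their differences,
and each twin keeps its difference.

\medskip
{\bf Step 1:} Write $\ul c\approx\ul c'$ for tuples in $\Delta(V)$ if
they become equivalent after appending suitable doubles to each.
As doubles commute with everything, this is a congruence for
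concatenation. The quotient monoid satisfies the relations of $G(V)$,
because $(v,w,v)\sim(s_vw,v,v)$. Therefore $\ul a\approx\ul b$.
The numbers of appended doubles are equal, as $\ul a$ and $\ul b$ have
the same length. By transitivity each appended double can be turned
into any other. So for large $n$ and any $y\in\Delta(V)$
\begin{equation}\label{5.2}
(\ul a,(y,y)^n)\sim(\ul b,(y,y)^n).
\end{equation}

{\bf Step 2:} Let $R$ be the span of the vectors $u_i-u_0$. In the
even lattice $W/R\supset V$ all $u_i$ have the same image $u$, and
$s_us_yu=-y$. The reflection $s_y$ is a product of reflections in
entries of $\ul a$. So in $W/R$
\[
(\ul a,u,(u,u)^n)\sim(\ul a,u,(y,y)^n)\sim(\ul a,(y,y)^n,u).
\]
The same holds for $\ul b$. By \eqref{5.2}, the images of
$(\ul a,\ul u)$ and $(\ul b,\ul u)$ in $W/R$ are equivalent. Carrying
out the same moves in $W$, we get
\begin{equation}\label{5.3}
(\ul a,\ul u)\sim\phi(\ul b,\ul u)
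\end{equation}
for a linear automorphism $\phi$ of $W$ with $(\phi-1)W\subset R$.
This map preserves $I$ and takes a triangular basis to a triangular
basis. So it preserves $L$. Let $A$ be the group of all automorphisms
of $(W,L)$ which are the identity modulo $R$.

\medskip
{\bf Step 3:} If $(v,v+\rho)$ is a twin in a triangular basis, then
$L(\rho,\cdot)=-L(\cdot,\rho)$ has the value 1 on its two entries and
the value 0 on all other entries. Apply this to
$\delta_i=u_i-u_{i-1}$. The only nonzero values $L(\delta_i,\delta_j)$
are $L(\delta_{i+1},\delta_i)=1=-L(\delta_i,\delta_{i+1})$. So $L$ is
alternating and unimodular on $R$, and $W=R\perp R^\perp$. An element
of $A$ preserves both summands and is the identity on $R^\perp$.
Hence $A$ is the symplectic group of $R$.

The $\delta_i$ with even $i$ and those with odd $i$ span complementary
Lagrangians of $R$. The integral symplectic group is generated by the
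two corresponding opposite unipotent subgroups. These are generated by
the maps
\[
\phi_i:x\mapsto x+L(\delta_i,x)\delta_i,\qquad
\phi_{ij}:x\mapsto x-L(\delta_i,x)\delta_j-L(\delta_j,x)\delta_i,
\]
where $i\neq j$ and $i\equiv j\bmod 2$.

\medskip
{\bf Step 4:} Automorphisms commute with the moves. So the elements of
$A$ which preserve the equivalence class of $(\ul a,\ul u)$ form a
subgroup $A'$, and membership can be tested on any basis in this
class. We show $A'=A$. Together with \eqref{5.3}, this finishes the
proof.

A move and a sign change take $(v,v+\delta_i)$ to
$(v+\delta_i,v+2\delta_i)$. So $\phi_i\in A'$. For $\phi_{ij}$ consider
the two disjoint twins in $\ul u$ with differences $\delta_i$ and
$\delta_j$. Transform one of them by $s_y$ modulo $R$, and put them
next to each other. As $I(u,s_yu)=1$, we get a basis with consecutive
entries $(v,v+\delta_i,w,w+\delta_j)$ and $I(v,w)=1$. Exchange the two
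twins twice, each time by the first line of \eqref{5.1}. This subtracts
$\delta_j$ from both entries of the first twin and $\delta_i$ from both
entries of the second. That is the effect of $\phi_{ij}$. \hfill$\Box$

\bigskip
The vectors $u_i$ will come from a singular line of transversal type
$A_4$. Let $Q=K_{2,5}$. It has a distinguished basis
$\ul\eps=(\eps_1,\dots,\eps_4)$ with $L(\eps_j,\eps_i)=1$ for
$i\leq j$. Equip $\bigoplus_{i\geq 1}Q^{(i)}$ with the form
\eqref{3.1}, all other products being zero. Let $\ul\tau_i$ be the copy
of $\ul\eps$ in $Q^{(i)}$.

\begin{lemma}\label{t5.6}
(a) With respect to $I$, the lattice
$Q^{(2)}\oplus\dots\oplus Q^{(7g)}$ contains $U^{2g}$.

\medskip
(b) For $\ell,n\geq 1$ the tuple
$(\ul\tau_{\ell+1},\dots,\ul\tau_{\ell+4n+2})$ is equivalent to a tuple
which begins with roots $u_0,\dots,u_{2n}$ with the following
properties. All $I(u_i,u_j)$ are equal to 2. The linear forms
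$I(u_i,\cdot)$ on $Q^{(\ell)}$ coincide, and they have the value $-1$
on an entry of $\ul\tau_\ell$.
\end{lemma}

{\bf Proof:} Fix $\ell$ and write
$x\otimes\beta_j=(M_Q^{-j}x)^{(\ell+j)}$ for $j\geq 0$. Then $L$ is the
tensor product of the form on $Q$ with the form whose nonzero values
are $L(\beta_j,\beta_j)=1$ and $L(\beta_{j+1},\beta_j)=-1$. The full
twist in the braid group gives $M_Q\ul\eps\sim\ul\eps$, so
$\ul\tau_{\ell+j}\sim\ul\eps\otimes\beta_j$.

(a) Any six consecutive copies of $Q$ contain the tensor product of
the Seifert lattices of type $A_2$ and $A_6$. This is $Ml(x^3+y^7)$,
whose form $I$ is $E_8\perp U^2$. Take the copies with indices
$7j+2,\dots,7j+7$ for $0\leq j<g$. These $g$ groups are pairwise
orthogonal.

(b) If $(\beta,\beta')$ is a triangular pair in the second factor,
then moving the second block through the first gives, by lemma
\ref{t5.1},
\[
(\ul\eps\otimes\beta,\ul\eps\otimes\beta')\sim
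(\ul\eps\otimes s_\beta\beta',\ul\eps\otimes\beta).
\]
Put $k=4n+2$ and $\eta_i=\beta_1+\dots+\beta_{k+1-i}$. Moving
$\beta_k$ to the front, then $\beta_{k-1}$ to the second place, and so
on, we see that our tuple is equivalent to
$(\ul\eps\otimes\eta_1,\dots,\ul\eps\otimes\eta_k)$. Here
$L(\eta_j,\eta_i)=1$ for $i\leq j$, and $L(\eta_i,\beta_0)=-1$.

Put $x=\eps_2$ and $x'=\eps_3-\eps_1$. Some basis equivalent to
$\ul\eps$ ends with $x$, and another one begins with $x'$. We have
$L(x',x)=1$. So moves within the blocks $2i+1$ and $2i+2$ produce the
entry
\[
u_i=x'\otimes\eta_{2i+2}-x\otimes\eta_{2i+1}\qquad(0\leq i\leq 2n).
\]
Bring these entries to the front. The vector
$q=x'-x=\eps_3-\eps_2-\eps_1$ satisfies $L(q,q)=2$ and $L(q,\eps_3)=1$.
For $i\neq j$ we get $I(u_i,u_j)=L(q,q)=2$, and for $b\in Q$ we get
$I(u_i,b\otimes\beta_0)=-L(q,b)$. \hfill$\Box$

\section{Proof of theorem \ref{t1.1} (b)}\label{s6}

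\subsection{The choice of $r$}\label{s6.1}
Let $\varphi$ be continuous and even. For $a\in[0,1]$ put
\[
\Psi(a)=\int_{a-3/2}^{a+1/2}\varphi(x)\,dx,
\]
and let $\psi_r$ be the mean value of $\Psi$ on $\Omega_r$.

\begin{lemma}\label{t6.1}
If $\varphi$ violates \eqref{1.3} for $m=2$, then
$\psi_r\neq\psi_{2r}$ for some $r$.
\end{lemma}

{\bf Proof:} We have $\Psi'(x+\frac12)=\varphi(x+1)-\varphi(x-1)$, so
$\Psi$ is not constant. As $\Psi$ is of class $C^1$ and
$\Psi(1-a)=\Psi(a)$, we can write
$\Psi(a)=b_0+\sum_{n\geq 1}b_n\cos(2\pi na)$ with
$\sum n^2b_n^2<\infty$. Then
$\psi_r=b_0+\sum_{n\geq 1}b_{nr}\cos\frac{\pi n}{3}$.

Suppose $\psi_r=\psi_{2r}$ for all $r$. Then
$\psi_r=\lim_j\psi_{2^jr}=b_0$. The number $2\cos\frac{\pi n}3$ is the
sum of the terms $1,-2,-3,6$ whose absolute value divides $n$. So
\[
\sum_{n\geq 1}b'_{nr}=0\quad\textup{for all }r,\qquad
\textup{where }b'_n=b_n-2b_{2n}-3b_{3n}+6b_{6n}.
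\]
Let $\sigma_0(n)$ be the number of divisors of $n$. By the
Cauchy-Schwarz inequality, $\sum\sigma_0(n)|b'_n|<\infty$. So M\"obius
inversion applies and gives $b'_n=0$ for all $n$. For the null sequence
$c_n=nb_n$ this says $c_n-c_{2n}=c_{3n}-c_{6n}$. Iterating, we get
first $c_n=c_{2n}$ and then $c_n=0$. So $\Psi$ is constant, a
contradiction. \hfill$\Box$

\subsection{The case $m=2$}\label{s6.2}
Choose $r$ as in lemma \ref{t6.1}, and take $\XX$, $\YY$ and $\kappa$
from definition \ref{t3.5}.

\medskip
{\bf Step 1: The singularities.}
Apply section \ref{s4} to $4\nu$ copies of $\XX$, $4\nu$ copies of
$\YY$, and one further point $\xi_0$ with the branch $x^2+y^5$. This
fixes $d$, $h$ and $N_0$. Let $N$ and $N'$ be multiples of $\kappa$
which exceed $d$ and $N_0$.

For $1\leq j\leq 4\nu$ and $\ell\geq 1$ we define a singularity
$F_{j,\ell}$ by \eqref{4.1}. Assign the number $N$ to the first $j$
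copies of $\XX$ and to the last $4\nu-j$ copies of $\YY$. Assign the
number $N'$ to the other copies. For a point $\xi$ in one of the
copies, let $N_\xi$ be the product of its weight and the assigned
number. Put $N_{\xi_0}=d+\ell$.

\medskip
{\bf Step 2: The spectra.}
Let $\ell\geq N_0$. By proposition \ref{t4.3}, the difference
$\langle\varphi,F_{j+1,\ell}\rangle-\langle\varphi,F_{j,\ell}\rangle$
does not depend on $\ell$. Fix $N'$ and let $N\to\infty$. The sums in
proposition \ref{t4.3} are Riemann sums. A spectral number $\alpha$ of
a branch with weight $\omega$ and assigned number $N$ contributes
$\omega N\int_{\alpha-1/2}^{\alpha+1/2}\varphi+o(N)$. The contributions
of $Z_r$ and $Z_{2r}$ cancel up to $o(N)$. By lemma \ref{t3.4} the
difference is
\[
2N\Bigl(2\sum_{a\in\Omega_r}\Psi(a)-\sum_{a\in\Omega_{2r}}\Psi(a)\Bigr)
+o(N)=8r(\psi_r-\psi_{2r})N+o(N).
\]
Fix $N$ so large that $\langle\varphi,F_{j,\ell}\rangle$ is strictly
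monotonic in $j$. It remains to find $\nu$ indices $j$ and some
$\ell\geq N_0$ for which the Stokes matrices agree.

\medskip
{\bf Step 3: The Seifert lattices.}
By theorem \ref{t3.6}, the orthogonal sum of the lattices
$C_{N_\xi}(P_\xi)$ with $\xi\neq\xi_0$ is for each $j$ isomorphic to one
and the same Seifert lattice $X$, whose form $I$ is unimodular. Fix
such isomorphisms. By proposition \ref{t4.2} they identify
$Ml(F_{j,\ell})$, for all $j$, with
\[
V_\ell=X\perp(H'\oplus Q_1\oplus\dots\oplus Q_\ell),\qquad
H':=H^\circ\perp C_{\xi_0},\quad Q_i:=P_{\xi_0}^{(d-1+i)}.
\]
The $Q_i$ are as in lemma \ref{t5.6}, and for $i\geq 2$ they are
orthogonal to $X$ and $H'$. A distinguished basis of $F_{j,\ell}$ is
\[
\ul a_{j,\ell}=(\iota_j\ul e,\ul b_j,\ul\tau_1,\dots,\ul\tau_\ell).
\]
Here $\ul b_j$ is a tuple in $X$. The map $\iota_j:H_0\to X\perp H'$
is the identity on $H'$, and it embeds
$X_0:=\bigoplus_{\xi\neq\xi_0}C_\xi$ into $X$. This embedding is
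primitive, since $L$ is unimodular on $X_0$. The tuple
$\ul c_j=(\iota_j\ul e,\ul b_j)$ is a triangular basis of $X\perp H'$.

\medskip
{\bf Step 4: The elements $t(\ul a_{j,\ell})$.}
Let $g$ be the rank of $X$. Fix $\ell_0\geq\max(7g,N_0)$ and put
$V=V_{\ell_0}$. By theorem \ref{t5.3}, the bases $\ul a_{j,\ell_0}$ are
transitive. By lemma \ref{t5.6} (a), the lattice
$Q_2\oplus\dots\oplus Q_{\ell_0}$ contains
$U^{2g}\cong(X,I)\perp(X,-I)\perp U^g$. The last two summands form,
together with $X\subset V$, a sublattice $\Lambda\subset V$ as in lemma
\ref{t5.4}. It is $I$-orthogonal to $H'$. Let $G_\Lambda$ be the image
of $G(\Lambda)$ in $G(V)$.

By lemma \ref{t5.4} (a), there is $\gamma_j\in G_\Lambda$ with
$\gamma_j\iota_1=\iota_j$ on $X_0$. It fixes $H'$, so
$\gamma_j\iota_1=\iota_j$ on all of $H_0$. Put $t_0=t(\iota_1\ul e)$.
By lemma \ref{t5.1}, $t_0$ changes each vector of $\Lambda$ by a vector
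in $\iota_1X_0$, and so does its inverse. Hence $t_0$ preserves
$\Lambda$ and normalizes $G_\Lambda$. Therefore
\[
t(\ul c_1)^{-1}t(\ul c_j)=t(\ul b_1)^{-1}\cdot
t_0^{-1}\gamma_jt_0\cdot\gamma_j^{-1}\cdot t(\ul b_j)\in G_\Lambda.
\]
This element acts trivially on $V$, again by lemma \ref{t5.1}. By lemma
\ref{t5.4} (b), it takes at most 4 values. So there is a set $J$ of
$\nu$ indices $j$ for which the elements $t(\ul a_{j,\ell_0})\in G(V)$
are equal.

\medskip
{\bf Step 5: The distinguished bases.}
Choose $n$ so large that proposition \ref{t5.5} applies to all pairs of
bases $\ul a_{j,\ell_0}$ with $j\in J$. Put $\ell=\ell_0+4n+2$. By lemma
\ref{t5.6} (b)
\[
\ul a_{j,\ell}\sim(\ul a_{j,\ell_0},\ul u,\ul u'),
\]
with tuples $\ul u=(u_0,\dots,u_{2n})$ and $\ul u'$ which do not depend
on $j$. Let $W$ be the span of $V$ and $\ul u$. The $u_i$ pair with $V$
only through $Q_{\ell_0}$. So lemma \ref{t5.6} (b) shows that all
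$u_i-u_0$ lie in the radical of $(W,I)$, and that $I(y,u_0)=1$ for the
negative $y$ of an entry of $\ul\tau_{\ell_0}$. By proposition
\ref{t5.5}, the bases $\ul a_{j,\ell}$ of $V_\ell$ with $j\in J$ are all
equivalent. Hence the singularities $F_{j,\ell}$ with $j\in J$ have the
same Stokes matrices. This proves the case $m=2$.

\subsection{The case $m\geq 3$}\label{s6.3}
We use induction on $m$. For $k\geq 2$, a singularity $f$ in $m$
variables and a new variable $z$, the Thom-Sebastiani formula for the
spectrum gives
\[
\langle\varphi,f+z^k\rangle=\langle\varphi_k,f\rangle,\qquad
\varphi_k(x):=\sum_{j=1}^{k-1}\varphi\Bigl(x+\frac jk-\frac12\Bigr).
\]
The function $\varphi_k$ is continuous and even. By remark \ref{t2.2}
(i), adding $z^k$ preserves the property of having the same Stokes
matrices. So it suffices to find $k$ such that $\varphi_k$ violates
\eqref{1.3} for $m-1$.

Suppose that there is no such $k$. Consider the odd function
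$\delta(x)=\varphi(x+1)-\varphi(x-1)$, and let $|x|\leq\frac{m-2}2$.
The case $k=2$ gives $\delta(x)=0$. The limit $k\to\infty$ gives
$\int_{x-1/2}^{x+1/2}\delta=0$, and differentiating we get
$\delta(x+\frac12)=\delta(x-\frac12)$. For $0\leq x\leq\frac{m-2}2$ the
right side vanishes, because $m\geq 3$. So $\delta=0$ on
$[0,\frac{m-1}2]$, and $\varphi$ satisfies \eqref{1.3}. This is a
contradiction. \hfill$\Box$

\section{Some remarks and questions}\label{s7}

\begin{remarks}\label{t7.1}
(i) For $\varphi(x)=x^2$ one can take $r=1$ and $w=61$, as
$\psi_1-\psi_2=\frac1{24}$. Apart from $\xi_0$, the singular points of
the tangent cone then have as links the torus knots of types $(2,3)$,
$(2,5)$, $(3,5)$, $(5,6)$, $(2,61)$, $(5,61)$, $(10,61)$ and cables on
the first four. The Milnor numbers are very large. The proof gives no
explicit value for $\ell$. We do not know the smallest $\mu$ for which
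a Stokes matrix fails to determine the spectrum.

\medskip
(ii) For $m\geq 3$ the integral Seifert form determines the embedded
topological type \cite{Du74}. So in these dimensions the singularities
in theorem \ref{t1.1} (b) are also topologically equivalent.

\medskip
(iii) Theorem \ref{t1.1} concerns invariants of the form \eqref{1.2}.
It does not decide whether the Stokes matrix of a surface singularity
determines, for example, the smallest spectral number. Corollary
\ref{t1.2} does not say which of the three conjectures in \cite{BH17}
fail. It shows that no change of the recipe can make \eqref{1.1} true
for all surface singularities.
\end{remarks}

\end{document}
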